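\documentclass{amsart}

\usepackage{amssymb} \usepackage{amsfonts} \usepackage{amsmath}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Complexity of Paoluzzi--Zimmermann manifolds]{Complexity of
Paoluzzi--Zimmermann manifolds via determinants modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fominykh and Vesnin proved that the Paoluzzi--Zimmermann manifold
$M_{n,k}$ has Matveev complexity $n$ for all $n\geqslant 4$. We give
a proof in which their quantum invariant is replaced by the
Pl\"ucker identity for $2\times 2$ determinants modulo $n$.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $M$ is a compact connected orientable $3$-manifold with
$\partial M\neq\emptyset$. An \emph{almost simple spine} of $M$ is a
polyhedron $P\subset M$ such that $M\setminus P\cong\partial
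M\times(0,1]$ and all links of points of $P$ embed in the complete
graph $K_4$. Points whose link is the whole of $K_4$ are \emph{true
vertices}, and the least number of true vertices among such spines is
the \emph{complexity} $c(M)$.

An \emph{ideal triangulation} presents $M$ as a union of truncated
tetrahedra glued along their hexagonal faces, with the truncation
triangles forming $\partial M$. Its \emph{edges} are the arcs that
come from the edges of the untruncated tetrahedra. We need two
standard facts.
\begin{enumerate}
\item[(A)] Ideal triangulations of $M$ are dual to its \emph{special}
spines, which form a subclass of the almost simple ones
\cite[Section~1.1]{Mat}. If the triangulation has $t$ tetrahedra and
$e$ edges, then the spine consists of $t$ true vertices, $2t$ open
$1$-cells and $e$ open $2$-cells. Thus $c(M)\leqslant t$ and
$\chi(M)=e-t$.
\item[(B)] If $M$ is irreducible and boundary irreducible, has no
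essential annuli, and is not a ball, then some special spine of $M$
has exactly $c(M)$ true vertices \cite[Theorem~2.2.4]{Mat}. These
hypotheses hold whenever $M$ is hyperbolic with totally geodesic
boundary.
\end{enumerate}

So the complexity of such a manifold is determined by $\chi(M)$ and
the least possible number of edges. Frigerio, Martelli and Petronio
\cite{FMP} used this for manifolds with one-edge triangulations. The
manifolds $M_{n,k}$ of Paoluzzi and Zimmermann \cite{PZ} have two-edge
triangulations, and Fominykh and Vesnin \cite{FV} obtained
$c(M_{n,k})=n$ for $n\geqslant 4$ by showing that one edge is
impossible. Their tool is the $\varepsilon$-invariant, a state sum of
Turaev--Viro type. Its topological invariance rests on the
Matveev--Piergallini theorem on moves between special spines and on a
check that the moves preserve the sum. The extension to general
two-edge triangulations by Fominykh, Turaev and Vesnin \cite{FTV} uses
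a Turaev--Viro invariant of order $7$ as well. Another possible route
is geometric, since a one-edge triangulation is the canonical
decomposition of its manifold \cite{FMP}, and the canonical
decompositions of the $M_{n,k}$ were found by Ushijima \cite{Ush}.

In this note we keep the reduction to the one-edge case from
\cite{FMP,FV} and settle that case from scratch, with no state sums,
moves or canonical decompositions. We color the boundary components of
a finite cover of $M_{n,k}$ by vectors modulo $n$, and find that a
one-edge triangulation forces $3\equiv 0\pmod n$. The only results
quoted in the proof are (A), (B) and the hyperbolicity of $M_{n,k}$,
all of which are also used in \cite{FV}.

Here is the algebra we need. Let $\mathbb Z_n=\mathbb Z/n\mathbb Z$,
and write $[a,b]$ for the determinant of vectors $a,b\in\mathbb
Z_n^2$. Expanding the determinants gives the Pl\"ucker identity
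\begin{equation}\label{plucker}
[a,b][c,d]-[a,c][b,d]+[a,d][b,c]=0.
\end{equation}
A \emph{color} is a vector of $\mathbb Z_n^2$, taken up to sign, that
is nonzero modulo every prime divisor of $n$. The group
$\Gamma=\mathrm{SL}_2(\mathbb Z_n)/\{\pm I\}$ acts on the colors and
preserves the determinant of two colors, which is defined up to sign.
Only the identity of $\Gamma$ fixes both colors $\pm a$ and $\pm b$
when $[a,b]=\pm1$. Indeed, in the basis $a,b$ such an element is a
diagonal matrix with diagonal entries $\pm1$ and determinant $1$.

These notions are not new. Determinants of vectors attached to the
boundary components of a cover are the Ptolemy coordinates of
Garoufalidis, Thurston and Zickert \cite{GTZ}, taken here over
$\mathbb Z_n$ instead of $\mathbb C$. The colors are the vertices of
the Farey map modulo $n$, see \cite{SS}. No result of these two papers
is needed below.

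\section{Paoluzzi--Zimmermann manifolds and their covers}
\label{sec:cover}

Fix integers $n\geqslant 3$ and $0\leqslant k<n$ with $\gcd(n,2-k)=1$.
Let $\mathcal B_n$ be the bipyramid with apexes $N,S$ and equatorial
vertices $L_i$, $i\in\mathbb Z_n$. Its faces are paired by the maps
$$
y_i\colon\ (L_i,\,L_{i+1},\,N)\longmapsto(S,\,L_{i+k},\,L_{i+k+1}),
\qquad i\in\mathbb Z_n.
$$
Truncating every vertex of $\mathcal B_n$ gives a polyhedron
$\mathcal A_n$, in which the triangular faces have become hexagons.
The manifold $M_{n,k}$ is the result of gluing these hexagons by the
maps $y_i$, and its boundary is made of the truncation faces. It is
orientable and hyperbolic with totally geodesic boundary \cite{PZ}.
On directed edges the pairings give
$$
L_iL_{i+1}\xrightarrow{\ y_i\ }SL_{i+k}
\xrightarrow{\ y_{i-1}^{-1}\ }L_{i-1}N
\xrightarrow{\ y_{i-2}\ }L_{i+k-2}L_{i+k-1}.
$$
As $k-2$ generates $\mathbb Z_n$, the $3n$ edges of $\mathcal B_n$
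form one cycle, in which no edge is identified with its own reverse.
They give a single arc $\ell$ in $M_{n,k}$.

We now construct a finite cover $\widetilde M\to M_{n,k}$, not assumed
connected, and give each component of $\partial\widetilde M$ a color,
so that the following properties hold.
\begin{enumerate}
\item[(i)] The group $\Gamma$ acts on $\widetilde M$ by deck
transformations, transitively on each fiber. An element $h\in\Gamma$
takes a boundary component of color $\pm a$ to one of color $\pm ha$.
\item[(ii)] The colors $\pm(1,0)$ and $\pm(0,1)$ both occur on the
boundary of one connected component of $\widetilde M$.
\end{enumerate}

Put $u=(1,0)$ and $v_i=(i,1)$, and color the vertices of
$\mathcal B_n$ by
$$
f(N)=f(S)=\pm u,\qquad f(L_i)=\pm v_i.
$$
Since $[u,v_i]=[v_{i+1},v_i]=1$, the colors at the ends of any edge of
$\mathcal B_n$ have determinant $\pm1$. Define a linear map $g_i$ on
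the basis $u,v_i$ by
$$
g_iu=v_{i+k+1},\qquad g_iv_i=-u.
$$
It has determinant $1$, and it sends $v_{i+1}=u+v_i$ to
$v_{i+k+1}-u=v_{i+k}$. Hence
\begin{equation}\label{match}
g_if(V)=f(y_iV)\qquad\text{for } V=L_i,\ L_{i+1},\ N.
\end{equation}

For each $g\in\Gamma$ take a copy $\mathcal A^g$ of $\mathcal A_n$,
and give its truncation face at the vertex $V$ the color $gf(V)$. To
form $\widetilde M$, glue the hexagon $L_iL_{i+1}N$ of
$\mathcal A^{gg_i}$ to the hexagon $SL_{i+k}L_{i+k+1}$ of
$\mathcal A^g$ by $y_i$, for all $g$ and $i$. By \eqref{match},
truncation faces that become adjacent have the same color. So each
boundary component receives a single color.

The projection $\widetilde M\to M_{n,k}$ is a covering away from
$\ell$, and we check that it does not branch over $\ell$. Lift a small
loop around $\ell$, starting in $\mathcal A^g$ near an edge $VW$. The
lift finishes in some $\mathcal A^{g'}$ near the same edge $VW$. The
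colors at the two ends of the edge do not change along the way, so
$gf(V)=g'f(V)$ and $gf(W)=g'f(W)$. Since $f(V)$ and $f(W)$ have
determinant $\pm1$, we get $g=g'$, and the lift closes up.

Finally, $h\in\Gamma$ acts by sending each $\mathcal A^g$ identically
to $\mathcal A^{hg}$. This respects the gluings and gives (i).
Property (ii) holds for the component containing $\mathcal A^1$,
because $f(N)=\pm(1,0)$ and $f(L_0)=\pm(0,1)$.

\section{Determining the complexity}

\begin{theorem}[Fominykh--Vesnin \cite{FV}]
Let $n\geqslant 4$, $0\leqslant k<n$ and $\gcd(n,2-k)=1$. Then
$c(M_{n,k})=n$.
\end{theorem}

\begin{proof}
The $n$ tetrahedra $NSL_iL_{i+1}$ form an ideal triangulation of
$M_{n,k}$ with two edges, $\ell$ and $NS$. By (A), we have
$c(M_{n,k})\leqslant n$ and $\chi(M_{n,k})=2-n$. By (B) and (A), there
is an ideal triangulation $\mathcal T$ of $M_{n,k}$ with $c(M_{n,k})$
tetrahedra, and if it has $e$ edges, then $c(M_{n,k})=n-2+e$. So we
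only have to rule out $e=1$.

Assume that $e=1$, and lift $\mathcal T$ to $\widetilde M$. Each end
of a lifted edge lies on $\partial\widetilde M$ and so has a color. By
(i), the group $\Gamma$ permutes the lifted edges transitively.
Therefore there is one $\delta\in\mathbb Z_n$ such that the colors at
the ends of every lifted edge have determinant $\pm\delta$. Applying
\eqref{plucker} to the colors at the four corners of a lifted
tetrahedron, we get $\pm\delta^2\pm\delta^2\pm\delta^2=0$ for some
choice of signs. Whatever the signs are, it follows that
$$
3\delta^2=0\quad\text{in }\mathbb Z_n.
$$

We claim that $\delta$ is invertible. If not, it vanishes modulo some
prime $p$ dividing $n$. Reduced modulo $p$, each color spans a line in
$\mathbb Z_p^2$, and the two ends of any lifted edge give the same
line. Within a connected component of $\widetilde M$, any two boundary
components are joined by a chain of lifted edges, so they all give the
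same line. This contradicts (ii).

Thus $3=0$ in $\mathbb Z_n$, which is impossible for $n\geqslant 4$.
\end{proof}

\begin{remark}
The value $n=3$ that the argument leaves open is a true exception:
$M_{3,1}$ has a one-edge triangulation with two tetrahedra, and
$c(M_{3,1})=2$, see \cite{FV}.
\end{remark}

\end{document}
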